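\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\sg}{\square}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}{Open Problem}
\numberwithin{equation}{section}

\title[The scaling limit of the web of instability]{The scaling limit of the web of instability\\ in the exponential corner growth model}
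\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the corner growth model, each direction in a random countable set carries two distinct Busemann functions. The edges on which the two disagree form a branching and coalescing graph, the web of instability. Janjigian, Rassoul-Agha, and Sepp\"al\"ainen asked whether this web has a scaling limit. We answer the question for exponential weights. Under KPZ scaling, the exceptional directions match those of the directed landscape one to one, and each web converges to the corresponding instability graph as a closed set, as a collection of directed paths, and as a collection of stability islands. We also show that the web in the direction of the competition interface converges in law to a scale-invariant limit that is independent of that direction. The proofs treat the web as the family of level curves of a difference of Busemann functions.
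\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A randomly forced Hamilton--Jacobi equation in one space dimension is expected to have a single eternal solution for each prescribed velocity. In several models this is known to hold at every fixed velocity and to fail on a random countable set of velocities, at which two extreme solutions coexist. The places where these two solutions differ form a graph, called the \emph{web of instability} or the \emph{instability graph}. It has been described on the lattice \cite{JRS}, in Brownian last-passage percolation \cite{RS24}, and in the directed landscape \cite{RS}. These descriptions were obtained separately. In this paper we show that the first one converges to the last.

We begin with the two models and the earlier work, and then state the questions and explain how we answer them.

\subsection{The corner growth model and the directed landscape}
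The corner growth model is last-passage percolation on $\Z^2$ with i.i.d.\ weights. Its passage times satisfy
\begin{equation}\label{HJ}
h(u)=\omega_u+\max\{h(u+e_1),h(u+e_2)\},
\end{equation}
which is a discrete Hamilton--Jacobi equation forced by the weights $\omega_u$. Busemann functions solve \eqref{HJ} on the whole lattice, and semi-infinite geodesics are their characteristics. For exponential weights, Dauvergne and Vir\'ag \cite{DV} proved that the rescaled passage times converge to the directed landscape of \cite{DOV}. The Busemann process of the landscape was constructed in \cite{BSS}.

\subsection{Instability}
Janjigian, Rassoul-Agha, and Sepp\"al\"ainen \cite{JRS} introduced the lattice web. They related it to pairs of disjoint geodesics and, using the queueing description of Fan and Sepp\"al\"ainen \cite{FS}, computed its statistics along a row. One of the open problems that close their paper asks whether the web has a scaling limit.

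A candidate for the limit is now available. Rassoul-Agha and Sweeney \cite{RS} showed that the instability graph of the landscape is a closed, nowhere dense set, whose complement is a union of bounded \emph{stability islands} with disjoint closures. They organize the graph by the level curves of the difference of the two Busemann functions. These curves also appear in \cite{BBS25}, and related level sets in \cite{GZ,RV}. The eternal solutions of the continuum model have since been classified \cite{BBS26,RS26}. None of these works concerns lattice approximations of the graph.

The closest convergence results are the following two. Busani \cite{Bus} proved that the Busemann process on a single row converges, in the Skorokhod topology, to the stationary horizon. Bhatia \cite{Bha} passed the geodesic tree and its dual to the limit in a fixed direction, which is almost surely not exceptional. These results leave three questions open.
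\begin{enumerate}
\item Do the lattice webs converge to the instability graphs of the landscape, or can there be additional webs that the landscape does not see?
\item Does the graph structure, that is, the directed paths and the faces, survive in the limit?
\item The competition interface singles out one web through the origin. Does this web have a limit?
\end{enumerate}

\subsection{Our contributions}
Theorem \ref{main:web} answers the first two questions and Theorem \ref{main:cif} answers the third. Both are for exponential weights.

The main obstacle is that a web is the set where a monotone function increases, and this set is not continuous under uniform convergence. A jump of order one in the Busemann process disappears when heights are divided by $n^{1/3}$, yet it produces a bi-infinite web. Similarly, two lattice geodesics may have the same limit without ever meeting.

We take from \cite{RS} the idea of studying the graph through the levels of the Busemann difference. On the lattice, the level decreases along one family of geodesics and increases along the other. Instability at any point is therefore detected on every later row, between two geodesics. This reduces the planar problem to countably many horizontal segments. On a segment we count the exceptional directions. Each continuum direction forces at least one lattice direction, and the expected numbers agree in the limit, so there are no others. After this step the proof of Theorem \ref{main:web} is deterministic. It uses the description of isolated instability points in \cite{RS} for the paths, and the disjointness of the closures of the islands for the faces. The construction of approximating paths is in the spirit of the wedge characterization of the Brownian net \cite{SS}. Theorem \ref{main:cif} needs one more ingredient, a law of large numbers that compares the number of branch points to the increase of the level.

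\subsection{Notation}
For $u\in\Z^2$, $u^*=u+(\frac12,\frac12)$ is a vertex of the dual lattice. \emph{Row} $k$ is the horizontal line at height $k$. The symbol $\sg$ stands for a sign in $\{-,+\}$, and pairs $(r,\sg)$ are ordered lexicographically. The second coordinate of a point of $\R^2$ is its \emph{time}. A \emph{rational segment} is a set $[a,b]\times\{t\}$ with $a<b$ and $t$ in $\Q$.

For a metric space $X$, $\cK(X)$ is the space of its nonempty compact subsets with the Hausdorff metric. We use the following elementary criterion. Let $K_n$ and $K$ be nonempty subsets of $X$. Suppose that every point of $K$ is the limit of points $x_n\in K_n$, and that every sequence $x_{n_k}\in K_{n_k}$ with $n_k\to\infty$ has a subsequence converging to a point of $K$. Then $K$ is compact and $K_n\to K$ in Hausdorff distance.

\section{Setting and main results}\label{sec:setting}

\subsection{Lattice webs}
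Let $\{\omega_u:u\in\Z^2\}$ be independent exponential variables with rate one. Let $G(u,v)$ be the largest total weight of an up-right path from $u$ to $v$, with $\omega_v$ omitted. For $r\in(0,1)$ put
\[
a(r)=\frac{r^2}{(1-r)^2},\qquad \chi(r)=\frac1{r^{1/3}(1-r)},\qquad \tau(r)=2r^2\chi(r)^2 .
\]
For each fixed $r$, the Busemann function
\[
B^r(u,v)=\lim_{k\to\infty}\bigl(G(u,v_k)-G(v,v_k)\bigr),\qquad v_k=(\lfloor ka(r)\rfloor,k),
\]
exists almost surely. Left and right limits along rational parameters define $B^{r-}$ and $B^{r+}$ for all $r$ at once. Let $\cV=\{r:B^{r-}\ne B^{r+}\}$.

\begin{defn}[\cite{JRS}]
Let $r\in\cV$. An edge $\{u,v\}$ of $\Z^2$ is \emph{unstable} if $B^{r-}(u,v)\ne B^{r+}(u,v)$, and \emph{stable} otherwise. The \emph{web} of $r$ is the union of the dual edges that cross unstable edges. A \emph{web path} is an up-right dual path in the web. An \emph{island} is a connected component of the graph with vertex set $\Z^2$ whose edges are the stable edges.
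\end{defn}

The scaling map around the direction $(a(r),1)$ is
\[
\phi_{n,r}(x,t)=\bigl(a(r)\,tn+\tau(r)\,xn^{2/3},\ tn\bigr),\qquad n\in\N .
\]
Given a web and one such map $\phi$, apply $\phi^{-1}$ and record three objects: the web $\cS$, the set $\cN$ of its bi-infinite paths, and the set $\cI$ of its islands. A bi-infinite web path crosses each row once (Lemma \ref{lm:local}). We regard it as a function of time by interpolating linearly between these crossings.

Let $\mathbb S=\R^2\cup\{\infty\}$ be the sphere. As for the Brownian web \cite{FINR}, let $\Pi$ be the space of continuous functions $\R\to[-\infty,\infty]$ with the metric
\[
\sup_t\,(1+|t|)^{-1}|\tanh\pi(t)-\tanh\pi'(t)|.
\]
We adjoin $\infty$ to $\cS$ and the two constant paths $\pm\infty$ to $\cN$. We replace each island by its closure in $\mathbb S$, and then $\cI$ by its closure in $\cK(\mathbb S)$. The triple $\cX=(\cS,\cN,\cI)$ is then a point of the Polish space
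\[
\mathbb X=\cK(\mathbb S)\times\cK(\Pi)\times\cK(\cK(\mathbb S)).
\]
The maps $(x,t)\mapsto(c_1x+c_2t+c_3,\,c_4t+c_5)$ with $c_1,c_4>0$ act on $\mathbb X$, and the action is jointly continuous.

\subsection{Continuum webs}
Let $\cL$ be the directed landscape and let $W^{\theta\sg}(p;q)$, $\theta\in\R$, be its Busemann process. Let $\Theta=\{\theta:W^{\theta-}\ne W^{\theta+}\}$, and drop the sign when $\theta\notin\Theta$. A \emph{$W^{\theta\sg}$-geodesic} from $p=(x,s)$ is a continuous $\gamma:[s,\infty)\to\R$ with $\gamma(s)=x$ such that $\cL=W^{\theta\sg}$ on every time-ordered pair of points of its graph. The leftmost and rightmost ones are $\Gamma_p^{L,\theta\sg}$ and $\Gamma_p^{R,\theta\sg}$.

For $\theta\in\Theta$, the instability graph $\cS^\theta$ of \cite{RS} consists of the points that have no neighborhood $O$ with $W^{\theta-}=W^{\theta+}$ on $O\times O$. Points outside $\cS^\theta$ are \emph{stable}. The connected components of $\R^2\setminus\cS^\theta$ are the \emph{islands}, and $\cI^\theta$ denotes their collection.

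\begin{defn}\label{def:N}
For $\theta\in\Theta$, $\cN^\theta$ is the set of continuous $\pi:\R\to\R$ whose graph lies in $\cS^\theta$ and which satisfy
\begin{equation}\label{between}
\Gamma^{L,\theta-}_{(\pi(s),s)}(t)\le\pi(t)\le\Gamma^{R,\theta+}_{(\pi(s),s)}(t)\qquad\text{for all }s<t.
\end{equation}
With the same conventions as above, $\cX^\theta=(\cS^\theta,\cN^\theta,\cI^\theta)$.
\end{defn}

The level curves of \cite[Proposition 6.3]{RS} belong to $\cN^\theta$. Whether \eqref{between} follows from the other requirement is a question raised in \cite[Remark 6.18]{RS}. We neither address it nor need it.

\subsection{Convergence}
Fix $\rho\in(0,1)$, abbreviate $\chi=\chi(\rho)$ and $\tau=\tau(\rho)$, and let
\[
\rho_n(\vt)=\rho+\frac{\vt}{\chi n^{1/3}},\qquad \Theta_n=\{\vt:\rho_n(\vt)\in\cV\}.
\]
For $\vt\in\Theta_n$, let $\cX_n^\vt=(\cS_n^\vt,\cN_n^\vt,\cI_n^\vt)$ be the web of $\rho_n(\vt)$ rescaled by $\phi_{n,\rho}^{-1}$. For $p\in\R^2$, let $[p]$ be the lattice point obtained by rounding down both coordinates of $\phi_{n,\rho}(p)$. With $\mathbf m=(\rho^{-1},(1-\rho)^{-1})$, define
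\[
\cL_n(p;q)=\frac{G([p],[q])-\mathbf m\cdot([q]-[p])}{\chi n^{1/3}},\qquad
W_n^{\vt\sg}(p;q)=\frac{B^{\rho_n(\vt)\sg}([p],[q])-\mathbf m\cdot([q]-[p])}{\chi n^{1/3}}.
\]
We work in the coupling of \cite{DV}, recalled in Section \ref{sec:DV}. It has one copy of the weights for each $n$, and $\cL_n\to\cL$ almost surely.

For a rational segment $I=[a,b]\times\{t\}$, let
\[
\Theta(I)=\{\theta:W^{\theta-}(b,t;a,t)\ne W^{\theta+}(b,t;a,t)\},
\]
and define $\Theta_n(I)$ in the same way from $W_n$. These are the directions whose webs cross $I$. Every exceptional direction lies in $\Theta(I)$ for some $I$, and each $\Theta(I)$ is discrete and unbounded in both directions.

\begin{thm}\label{main:web}
Let $I$ be a rational segment. List $\Theta(I)$ as $\dots<\theta^{-1}<\theta^0<0<\theta^1<\cdots$, and list $\Theta_n(I)$ in the same way as far as it extends. The following hold for each $k\in\Z$ as $n\to\infty$.
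\begin{enumerate}[label={\rm(\alph*)}]
\item The direction $\theta_n^k$ exists with probability tending to one, and $\theta_n^k\to\theta^k$ in probability.
\item $\cX_n^{\theta_n^k}\to\cX^{\theta^k}$ in probability in $\mathbb X$.
\end{enumerate}
In particular, the passage times, the exceptional directions, and their webs converge jointly in law.
\end{thm}

Each vertex $u$ has a parameter $\rho_*(u)\in\cV$ at which the first step of its semi-infinite geodesic switches from $e_2$ to $e_1$. The variable $\rho_*=\rho_*(0)$ is uniform on $(0,1)$, and $(a(\rho_*),1)$ is the direction of the competition interface from the origin \cite{FP,GRS2}. Let $\cX_n^*$ be the web of $\rho_*$ rescaled by $\phi_{n,\rho_*}^{-1}$. To describe its limit, define a random measure $\Lambda$ on $\R^2$ by
\[
\Lambda\bigl((\alpha,\beta]\times(a,b]\bigr)=W^{\beta+}(b,0;a,0)-W^{\alpha+}(b,0;a,0).
\]
It is carried by $\Theta\times\R$, and its mean is twice Lebesgue measure. Let $\mathsf A_{\theta,x}(y,t)=(y-x-\theta t,t)$.

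\begin{thm}\label{main:cif}
As $n\to\infty$, $(\rho_*,\cX_n^*)$ converges in law to $(\rho_*,\cX^*)$, where $\cX^*$ is independent of $\rho_*$ and, for bounded measurable $F$,
\begin{equation}\label{palm}
\E F(\cX^*)=\frac12\,\E\int_{(0,1]^2}F(\mathsf A_{\theta,x}\cX^\theta)\,\Lambda(d\theta,dx).
\end{equation}
The law of $\cX^*$ is invariant under $(x,t)\mapsto(c^{2/3}x,ct)$ for each $c>0$. Almost surely, the origin lies on the limiting web and on the boundary of none of its islands.
\end{thm}

Our arguments leave the following two questions open.

\begin{prob}
Does $\cX_n^*$ converge to $\cX^*$ conditionally on $\rho_*=\rho$, for a fixed $\rho$? Our proof averages over a window of directions of width of order $n^{-1/3}$.
\end{prob}

\begin{prob}
For general continuous weights, does convergence of the passage times to the landscape already imply Theorem \ref{main:web}? Lemma \ref{lm:mean} uses the exact law of the Busemann process.
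\end{prob}

\section{Properties of Busemann functions and geodesics}\label{sec:inputs}

We list here the results from the literature on which the proofs rest. Apart from the statements about laws, they hold on one event of full probability, simultaneously for all values of the parameters.

\subsection{The lattice}
For the following facts see \cite{GRS1,GRS2,FS,JRS}.
\begin{enumerate}[label={\rm(L\arabic*)}]
\item\label{L1} (Recovery) $B^{r\sg}(u,v)+B^{r\sg}(v,w)=B^{r\sg}(u,w)$, and $h(u)=B^{r\sg}(u,0)$ solves \eqref{HJ}.
\item\label{L2} (Monotonicity) $B^{r\sg}(u,u+e_1)$ is nonincreasing and $B^{r\sg}(u,u+e_2)$ is nondecreasing in $(r,\sg)$.
\item\label{L3} (Jumps) The map $r\mapsto B^{r+}(u,v)$ is a step function with finitely many jumps in each compact subset of $(0,1)$, and its left limits are $B^{r-}(u,v)$. A fixed $r$ is almost surely not in $\cV$.
\item\label{L4} (Arrows) The maximum in \eqref{HJ} is attained at exactly one neighbor of $u$. The edge to that neighbor is the \emph{$r\sg$ arrow} at $u$. It is horizontal if $(r,\sg)\ge(\rho_*(u),+)$ and vertical otherwise. Each $\rho_*(u)$ is uniform on $(0,1)$.
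\item\label{L5} (Law on a row) The increments $I_j^r=B^r((j,k),(j+1,k))$, $j\in\Z$, are i.i.d.\ exponential with rate $r$, and they are independent of the weights below row $k$. For $\lambda<\mu$, the pair $(I^\lambda,I^\mu)$ can be realized as
\begin{equation}\label{queue}
I_j^\mu=S_j,\qquad I_j^\lambda=S_j+(A_j-Q_{j+1})^+,\qquad Q_j=S_j+(Q_{j+1}-A_j)^+ .
\end{equation}
Here the $A_j$ and $S_j$ are independent exponentials with rates $\lambda$ and $\mu$. The stationary sojourn time $Q_j$ is a function of $(A_i,S_i)_{i\ge j}$ and is exponential with rate $\mu-\lambda$. This is the two-line case of \cite[Theorem 3.2]{FS}, reflected through the origin.
\end{enumerate}

Following the $r\sg$ arrows from $u$ gives a semi-infinite geodesic $\gamma_u^{r\sg}$. By \ref{L1}, $G\le B^{r\sg}$, with equality along this path. Geodesics with the same parameter merge when they meet, and those from the same vertex are ordered by their parameters. By the ergodic theorem,
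\begin{equation}\label{vertical}
\text{for each $r$, each row has vertices with $\rho_*(u)>r$ arbitrarily far in both directions.}
\end{equation}
So every such geodesic reaches every higher row. Its first vertex on a row is its \emph{entry point}.

\subsection{The landscape}
Items \ref{C1}--\ref{C4} are from \cite[Sections 5--7]{BSS} and \cite{Bha}; see also \cite[Section 3]{RS}. In \ref{C4}--\ref{C8}, $\theta\in\Theta$.
\begin{enumerate}[label={\rm(C\arabic*)}]
\item\label{C1} (Busemann process) $W^{\theta\sg}$ is continuous and additive. For $s<t$,
\[
W^{\theta\sg}(x,s;q)=\max_y\{\cL(x,s;y,t)+W^{\theta\sg}(y,t;q)\},
\]
so $\cL\le W^{\theta\sg}$. For $x<y$, $W^{\theta+}(y,t;x,t)$ is a nondecreasing step function of $\theta$, with finitely many jumps in each bounded interval and with left limits $W^{\theta-}(y,t;x,t)$. For fixed parameters it is Gaussian with mean $2\theta(y-x)$ and variance $2(y-x)$. The set $\Theta$ contains no rational number, and it is the union of the sets $\Theta(I)$.
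\item\label{C2} (Limits) If $\theta\notin\Theta$, $K$ is compact, and $y_T/T\to\theta$, then $W^\theta(p;q)=\cL(p;y_T,T)-\cL(q;y_T,T)$ for all $p,q\in K$ and all large $T$.
\item\label{C3} (Geodesics) If $x<y$, then $\Gamma^{R,\theta\sg}_{(x,t)}\le\Gamma^{L,\theta\sg}_{(y,t)}$. If $p\in\Q^2$, or if $p$ lies on a $W^{\theta\sg}$-geodesic started at an earlier time, then the $W^{\theta\sg}$-geodesic from $p$ is unique. We then denote it by $\Gamma_p^{\theta\sg}$.
\item\label{C4} (Disjointness) If $x<y$ and $W^{\theta-}(y,t;x,t)\ne W^{\theta+}(y,t;x,t)$, then $\Gamma^{R,\theta-}_{(x,t)}<\Gamma^{L,\theta+}_{(y,t)}$ on $[t,\infty)$.
\item\label{C5} (Instability points) \cite[Sections 4 and 9]{RS} A point $p=(x,t)$ is in $\cS^\theta$ if and only if $W^{\theta-}(z,t;y,t)\ne W^{\theta+}(z,t;y,t)$ for all $y<x<z$. This holds if and only if $\Gamma_p^{L,\theta-}$ and $\Gamma_p^{R,\theta+}$ meet only at $p$.
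\item\label{C6} (Isolated points) \cite[Lemmas 5.4 and 5.5]{RS} Let $p\in\cS^\theta$. If the $W^{\theta-}$-geodesic from $p$ is unique, then $p$ is a limit from the right of points of $\cS^\theta$ with the same time. If the $W^{\theta+}$-geodesic is unique, then $p$ is such a limit from the left.
\item\label{C7} (Structure) \cite[Theorem 2.2]{RS} The set $\cS^\theta$ is closed, and each of its points lies on the graph of a continuous $\pi:\R\to\R$ contained in $\cS^\theta$. There are countably many islands. They are bounded, their closures are disjoint, and the boundary of each meets a horizontal line in at most two points. Every ball centered at a point of $\cS^\theta$ contains an island.
\item\label{C8} (Tips) \cite[Proposition 8.2(a)]{RS} If $q\in\Q^2$ is stable, then $\Gamma_q^{\theta-}$ and $\Gamma_q^{\theta+}$ agree from $q$ until they reach a point of $\cS^\theta$.
\end{enumerate}

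We note three consequences of known facts. By \ref{C3} and \ref{C5},
\begin{equation}\label{common}
\text{interior points of a segment shared by a $W^{\theta-}$- and a $W^{\theta+}$-geodesic are stable.}
\end{equation}
By translation invariance and \ref{C3}, for $\alpha\in\Q$ and $s\in\Z$,
\begin{equation}\label{far}
\Gamma^\alpha_{(x,s)}\to\pm\infty\ \text{ as $x\to\pm\infty$ in $\Z$, uniformly on bounded time intervals.}
\end{equation}
By the shape estimate \cite[Corollary 10.7]{DOV}, for $s<t$,
\begin{equation}\label{shape}
\cL(x+1,s;y,t)-\cL(x,s;y,t)\to\pm\infty\quad\text{as }y\to\pm\infty .
\end{equation}
We also use that $\cL(x,s;y,t)+(y-x)^2/(t-s)$ has the law of $(t-s)^{1/3}\cL(0,0;0,1)$.

\subsection{The coupling}\label{sec:DV}
By \cite[Theorems 1.7 and 1.8 and Section 13]{DV}, there is a coupling in which the following holds almost surely.
\begin{enumerate}[label={\rm(DV)}]
\item\label{DV} $\cL_n\to\cL$ uniformly on compact subsets of $\{s<t\}$. If the endpoints of rescaled lattice geodesics converge to two points with different times, then these geodesics form a precompact sequence in the Hausdorff metric, and each limit is a geodesic of $\cL$ between the two points.
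\end{enumerate}
Omitting the last weight of a path does not affect this, since the largest weight in a box of polynomial size is $O(\log n)$.

\section{Levels on the lattice}\label{sec:lattice}

Fix $r\in\cV$ and omit it from the notation. The \emph{level} of a vertex is
\[
\Delta(u)=B^+(u,0)-B^-(u,0).
\]
An edge is unstable exactly when its endpoints have different levels, and \ref{L2} gives
\begin{equation}\label{mono}
\Delta(u+e_2)\le\Delta(u)\le\Delta(u+e_1).
\end{equation}
Call $u$ a \emph{tip} if $\rho_*(u)=r$. At a tip the $-$ arrow is vertical and the $+$ arrow is horizontal. At every other vertex the two arrows agree. The facts in this section are essentially contained in \cite{JRS}. We derive them from the levels, in the form we need.

\begin{lem}\label{lm:local}
\begin{enumerate}[label={\rm(\alph*)}]
\item If $u$ is not a tip, then the edge carrying its arrows is stable. If $u$ is a tip, then both inequalities in \eqref{mono} are strict.
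\item The vertex $u^*$ is on the web if and only if $\Delta(u+e_2)<\Delta(u+e_1)$. In that case the web contains an edge going up or right from $u^*$. It contains the edge going down if the $-$ arrow at $u$ is vertical, and the edge going left if the $+$ arrow at $u$ is horizontal.
\item Every finite web path extends to a bi-infinite one. A bi-infinite web path crosses each row exactly once, and $\cN$ is compact.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h^\sg=B^\sg(\,\cdot\,,0)$. If both arrows point to $u+e_i$, then \eqref{HJ} gives $\Delta(u)=\Delta(u+e_i)$. At a tip, $\Delta(u)=h^+(u+e_1)-h^-(u+e_2)$, while $h^+(u+e_1)>h^+(u+e_2)$ and $h^-(u+e_2)>h^-(u+e_1)$. This proves (a).

The four dual edges at $u^*$ cross the sides of the unit square with lower left corner $u$. By \eqref{mono}, both $\Delta(u)$ and $\Delta(u+e_1+e_2)$ lie between $\Delta(u+e_2)$ and $\Delta(u+e_1)$. The first two claims of (b) follow. If $u^*$ is on the web and the $-$ arrow at $u$ is vertical, then either $u$ is a tip or $\Delta(u)=\Delta(u+e_2)$. In both cases $\Delta(u)<\Delta(u+e_1)$, so the edge going down is in the web. The last claim is symmetric.

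By (b), web paths can be continued in both directions. By (a) and \eqref{vertical}, between two consecutive rows there are stable vertical edges arbitrarily far in both directions, and a web path cannot cross them. So it crosses each row exactly once. For the same reason, a sequence of web paths is bounded, tends to $\infty$, or tends to $-\infty$ on one row exactly when it does so on the next row. A diagonal argument gives the compactness.
\end{proof}

\begin{lem}\label{lm:trap}
Let $u,v\in\Z^2$. Let $u'$ and $v'$ be the entry points of $\gamma_u^-$ and $\gamma_v^+$ on a row above both $u$ and $v$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $\Delta(u)<\Delta(v)$, then $\Delta(u')<\Delta(v')$. Hence $u'$ is left of $v'$, and there is an unstable edge between them.
\item A bi-infinite web path that crosses the row of $u$ to the right of $u$ crosses the row of $u'$ to the right of $u'$. The same holds on the left for $v$ and $v'$.
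\item If $u$ and $v$ are on the same row and $\Delta(u)<\Delta(v)$, then every unstable edge between $u'$ and $v'$ is crossed by a web path that also crosses an edge between $u$ and $v$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lm:local}(a), the level is nonincreasing along $\gamma_u^-$ and nondecreasing along $\gamma_v^+$. This gives (a). For (b) and (c), induction reduces us to consecutive rows, say $0$ and $1$.

A horizontal $-$ arrow is stable. So $\gamma_u^-$ turns upward before the edge crossed by the web path, and the web path does not move left. A vertical $+$ arrow is stable too, so the web path cannot cross the edge by which $\gamma_v^+$ leaves row $0$. This proves (b).

For (c), write $u=(i_1,0)$, $v=(i_2,0)$, $u'=(i_1',1)$, and $v'=(i_2',1)$. There is an unstable edge between $u$ and $v$, so $i_1\le i_1'<i_2$. Let the given edge have left endpoint $(j,1)$, where $i_1'\le j<i_2'$. Then $(j,0)^*$ is on the web. Starting there, step left from $(i,0)^*$ as long as $i\ge i_2$ or the $-$ arrow at $(i,0)$ is horizontal. In both cases the $+$ arrow at $(i,0)$ is horizontal, so the step is in the web by Lemma \ref{lm:local}(b). The walk stops at some $i\in[i_1',i_2)$, and there the $-$ arrow is vertical. The edge going down from $(i,0)^*$ is therefore in the web, and it crosses row $0$ between $u$ and $v$.
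\end{proof}

The \emph{tip of} $u$ is the first tip on $\gamma_u^-$, if there is one. Until that vertex, $\gamma_u^-$ and $\gamma_u^+$ agree and stay in the island of $u$.

\begin{lem}\label{lm:sametip}
Either all vertices of an island have the same tip or none has a tip.
\end{lem}

\begin{proof}
Suppose $v=u+k(e_1-e_2)$ with $k\ge1$, and $\Delta(u)=\Delta(v)$. By \eqref{mono},
\[
\Delta(u)\le\Delta(u+e_1)\le\Delta(v+e_2)\le\Delta(v).
\]
So these four levels are equal, and neither $u$ nor $v$ is a tip. The vertices to which their arrows point are again on one antidiagonal and at one level. Iterating, we see that the geodesics from $u$ and $v$ meet no tip before they merge.

Now let $\{w,w+e_i\}$ be stable. Then $w$ is not a tip, and its arrows point to a vertex with the same level and on the same antidiagonal as $w+e_i$. By the previous paragraph, $w$ and $w+e_i$ have the same tip or none.
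\end{proof}

\section{Counting directions of instability}\label{sec:count}

The first lemma identifies the limit of the Busemann function in a fixed direction. The argument is a standard comparison, and we defer it to Appendix \ref{app}.

\begin{lem}\label{lm:Wconv}
For $\alpha,s\in\Q$, $W_n^\alpha(\,\cdot\,,s;0,s)\to W^\alpha(\,\cdot\,,s;0,s)$ in probability, uniformly on compact sets.
\end{lem}

Consider \eqref{queue} on the sites $1,\dots,m$, and let $D_k=\sum_{j=k}^m(I_j^\lambda-I_j^\mu)$. The recursion gives $Q_{k+1}=Q_{m+1}+\sum_{j=k+1}^m(S_j-A_j)+D_{k+1}$. Hence $D_k$ is the maximum of $D_{k+1}$ and $A_k+\sum_{j=k+1}^m(A_j-S_j)-Q_{m+1}$, and
\begin{equation}\label{reflect}
\sum_{j=1}^m(I_j^\lambda-I_j^\mu)=(M_m-Q_{m+1})^+,\qquad
M_m=\max_{1\le k\le m}\Bigl(A_k+\sum_{j=k+1}^m(A_j-S_j)\Bigr).
\end{equation}
The variables $M_m$ and $Q_{m+1}$ are independent.

Fix a rational segment $I=[a,b]\times\{t\}$ of length $\ell$ and rationals $\alpha<\beta$. Let
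\[
N=\#\bigl(\Theta(I)\cap[\alpha,\beta]\bigr),\qquad N_n=\#\bigl(\Theta_n(I)\cap[\alpha,\beta]\bigr).
\]
The continuum jump rate in the next lemma is known \cite{Bus,BSS}. What we need is that the lattice rate does not exceed it.

\begin{lem}\label{lm:mean}
$\limsup_{n}\E N_n\le2(\beta-\alpha)\sqrt{2\ell/\pi}\le\E N$.
\end{lem}

\begin{proof}
The segment corresponds to $m=\ell\tau n^{2/3}+O(1)$ edges. The density of $Q_{m+1}$ is at most $\mu-\lambda$, so the sum in \eqref{reflect} is positive with probability at most $(\mu-\lambda)\E M_m$. Let $\overline M_m$ be the variable $M_m$ built from exponentials of rate one. Writing $A_j$ and $S_j$ as multiples of such variables gives
\[
\E M_m\le\lambda^{-1}\E\overline M_m+m\lambda^{-2}(\mu-\lambda).
\]
Cut $[\rho_n(\alpha),\rho_n(\beta)]$ into $k$ equal parts. By \ref{L2} and \ref{L3}, for large $k$ the number of parts on which the sum is positive equals $N_n$. Fatou's lemma gives
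\[
\E N_n\le\frac{\rho_n(\beta)-\rho_n(\alpha)}{\rho_n(\alpha)}\,\E\overline M_m .
\]
By Donsker's theorem and the $L^2$ maximal inequality, $\E\overline M_m\sim2\sqrt{m/\pi}$. Since $\tau=2\rho^2\chi^2$, the right side converges to $2(\beta-\alpha)\sqrt{2\ell/\pi}$.

For the second inequality, take rationals $\alpha'<\beta'$ with $\beta'-\alpha'=\delta$, and let $\lambda=\rho_n(\alpha')$ and $\mu=\rho_n(\beta')$. Then $Q_{m+1}/(\chi n^{1/3})$ is exponential with rate $\delta$, and
\[
\frac{M_m}{\chi n^{1/3}}\Longrightarrow\mathsf M_\delta=\max_{0\le x\le\ell}\bigl(2\mathsf B(x)+2\delta x\bigr),
\]
where $\mathsf B$ is a standard Brownian motion. By \eqref{reflect} and Lemma \ref{lm:Wconv}, $W^{\beta'}(b,t;a,t)-W^{\alpha'}(b,t;a,t)$ is positive with probability $\E[1-e^{-\delta\mathsf M_\delta}]$. On that event $\Theta(I)$ meets $(\alpha',\beta')$, by \ref{C1}. Taking $\delta=(\beta-\alpha)/k$ and summing over $k$ adjacent intervals,
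\[
\E N\ge k\,\E[1-e^{-\delta\mathsf M_\delta}]\ \xrightarrow[k\to\infty]{}\ (\beta-\alpha)\,\E\mathsf M_0=2(\beta-\alpha)\sqrt{2\ell/\pi}.\qedhere
\]
\end{proof}

\begin{prop}\label{pr:good}
Every sequence of integers tending to infinity has a subsequence along which the following hold almost surely.
\begin{enumerate}[label={\rm(H\arabic*)}]
\item\label{H1} For all $\alpha,s\in\Q$, $W_n^\alpha(\,\cdot\,,s;0,s)\to W^\alpha(\,\cdot\,,s;0,s)$ locally uniformly.
\item\label{H2} For each rational segment $I$ and all rationals $\alpha<\beta$, $N_n=N$ for all large $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma \ref{lm:Wconv} gives a subsequence with \ref{H1}. Fix $I$, $\alpha$, and $\beta$. Place the $N$ points of $\Theta(I)\cap[\alpha,\beta]$ in disjoint subintervals with rational endpoints. Across each subinterval the continuum Busemann increment over $I$ changes. By \ref{H1} so does the lattice increment for large $n$, and then \ref{L3} produces a point of $\Theta_n(I)$. Thus $N_n\ge N$ eventually.

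By Fatou's lemma and Lemma \ref{lm:mean}, $\E N<\infty$. Dominated convergence gives $\E(N-N_n)^+\to0$. Using Lemma \ref{lm:mean} again,
\[
\E|N_n-N|=\E N_n-\E N+2\E(N-N_n)^+\longrightarrow0 .
\]
The variables are integer valued, so a diagonal subsequence satisfies \ref{H2}.
\end{proof}

\section{Convergence of the web}\label{sec:conv}

In this section $n$ runs through a subsequence from Proposition \ref{pr:good}. We fix an outcome for which \ref{H1}, \ref{H2}, and the statements of Section \ref{sec:inputs} hold, and for which no $\Theta_n$ contains a rational number. No further probability is involved.

Lattice objects are identified with their images under $\phi_{n,\rho}^{-1}$, and $\gamma_u^{\vt\sg}$ now denotes the geodesic with parameter $\rho_n(\vt)\sg$. We view it as a function of time by interpolating between its entry points. Convergence of geodesics means Hausdorff convergence of their parts below each fixed time.

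\subsection{Geodesics and directions}

\begin{lem}\label{lm:limgeo}
Suppose $u_n\to p$. Suppose that for every large integer $T$ the sequence $\gamma_{u_n}^{\vt_n\sg}(T)$ is bounded and $W_n^{\vt_n\sg}(\,\cdot\,,T;0,T)\to W^{\theta\sg}(\,\cdot\,,T;0,T)$ locally uniformly. Then $\gamma_{u_n}^{\vt_n\sg}$ is precompact, and each limit is a $W^{\theta\sg}$-geodesic from $p$.
\end{lem}

\begin{proof}
By \ref{DV} and a diagonal argument, the sequence is precompact and each limit $\gamma$ is a semi-infinite geodesic from $p$. Recall that $G\le B^{r\sg}$, with equality along $\gamma_u^{r\sg}$. So the entry point at time $T$ maximizes $\cL_n(u_n;y,T)+W_n^{\vt_n\sg}(y,T;0,T)$ over $y$. In the limit, $\gamma(T)$ maximizes $\cL(p;y,T)+W^{\theta\sg}(y,T;0,T)$. By \ref{C1}, $\cL(p;\gamma(T),T)=W^{\theta\sg}(p;\gamma(T),T)$. Both $\cL$ and $W^{\theta\sg}$ are additive along $\gamma$, and $\cL\le W^{\theta\sg}$. Hence they agree on every subsegment.
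\end{proof}

\begin{lem}\label{lm:confine}
\begin{enumerate}[label={\rm(\alph*)}]
\item For $\alpha\in\Q$ and $q\in\Q^2$, $\gamma_{[q]}^\alpha\to\Gamma_q^\alpha$.
\item For each $R\in\N$ there is $L\in\N$ such that the following holds for large $n$. If $|\vt|\le R$ and $u\in[-R,R]^2$, then $|\gamma_u^{\vt\sg}|\le L-1$ up to time $R+1$. If $|\vt|\le R$ and $\cS_n^\vt$ meets $[1-R,R-1]^2$, then $\vt\in\Theta_n(J_R)$, where $J_R=[-L,L]\times\{R+1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $q=(x,s)$ and let $T>s$ be an integer. If $\gamma_{[q]}^\alpha(T)\ge y$ for infinitely many $n$, then Lemma \ref{lm:cross}(a) and \ref{H1} give
\[
W^\alpha(x+1,s;x,s)\ge\cL(x+1,s;y,T)-\cL(x,s;y,T).
\]
By \eqref{shape} this fails for large $y$. A lower bound follows in the same way from Lemma \ref{lm:cross}(b). Now Lemma \ref{lm:limgeo} and \ref{C3} give (a).

By \eqref{far}, choose $x\in\Z$ so that $\Gamma^R_{(x,-R-1)}>R+1$ up to time $R+1$; here the superscript is the direction $R$. By (a), for large $n$ the lattice geodesic $\gamma^R_{[(x,-R-1)]}$ passes to the right of $[-R,R]^2$ and is bounded up to time $R+1$, uniformly in $n$. It lies to the right of $\gamma_u^R$, and hence of $\gamma_u^{\vt\sg}$. The lower bound is symmetric. Finally, if $w^*$ is on the web, then $\Delta(w+e_2)<\Delta(w+e_1)$. Lemma \ref{lm:trap}(a), applied to these two vertices, gives an unstable edge in $J_R$.
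\end{proof}

\begin{lem}\label{lm:match}
For each $\theta\in\Theta$ there are $\theta_n\in\Theta_n$, defined for large $n$, with $\theta_n\to\theta$ and the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item For each rational segment $I$ there are rationals $\alpha<\theta<\beta$ such that, for large $n$, the set $\Theta_n(I)\cap[\alpha,\beta]$ equals $\{\theta_n\}$ if $\theta\in\Theta(I)$ and is empty otherwise.
\item If $u_n\to p$, then $\gamma_{u_n}^{\theta_n\sg}$ is precompact and each limit is a $W^{\theta\sg}$-geodesic from $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $I_0$ with $\theta\in\Theta(I_0)$, and let $\theta_n$ be a point of $\Theta_n(I_0)$ closest to $\theta$. By \ref{H2}, $\theta_n\to\theta$.

Given $I$, take $R>|\theta|$ with $I\cup I_0\subset(1-R,R-1)^2$. Take rationals $-R<\alpha<\theta<\beta<R$ such that $[\alpha,\beta]$ contains no point of $\Theta(I)\cup\Theta(J_R)$ other than possibly $\theta$. For large $n$, the set $\Theta_n(J_R)\cap[\alpha,\beta]$ has at most one element, by \ref{H2}. By Lemma \ref{lm:confine}(b), it contains both $\theta_n$ and $\Theta_n(I)\cap[\alpha,\beta]$. So the latter set is contained in $\{\theta_n\}$, and \ref{H2} for $I$ decides whether it is empty. This proves (a).

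Apply this with $I=[-L,L]\times\{T\}$. No jump across $I$ occurs in $[\alpha,\beta]$, except possibly at $\theta_n$ on the lattice and at $\theta$ in the continuum. By monotonicity the same is true for every subsegment of $I$. Therefore, on $I\times I$,
\[
W_n^{\theta_n-}=W_n^\alpha,\qquad W_n^{\theta_n+}=W_n^\beta,\qquad W^{\theta-}=W^\alpha,\qquad W^{\theta+}=W^\beta .
\]
By \ref{H1}, $W_n^{\theta_n\sg}(\,\cdot\,,T;0,T)\to W^{\theta\sg}(\,\cdot\,,T;0,T)$ locally uniformly. Lemmas \ref{lm:confine}(b) and \ref{lm:limgeo} now give (b).
\end{proof}

For the rest of the section fix $\theta\in\Theta$. Write $\cS_n$, $\cN_n$, $\cI_n$, and $\gamma_u^\sg$ for the objects with direction $\theta_n$. By Lemma \ref{lm:match}(a) and \ref{C5}, for $t\in\Q$ and $x\in\R$ we have the following two statements.
\begin{enumerate}[label={\rm(R\arabic*)}]
\item\label{R1} If $(x,t)\in\cS^\theta$, then there are unstable edges on row $\lfloor nt\rfloor$ that converge to $(x,t)$.
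\item\label{R2} If $(x,t)\notin\cS^\theta$, then no subsequence of unstable edges on row $\lfloor nt\rfloor$ converges to $(x,t)$.
\end{enumerate}

\subsection{The set}

\begin{prop}\label{pr:set}
$\cS_n\to\cS^\theta$ in $\cK(\mathbb S)$.
\end{prop}

\begin{proof}
By \ref{C7}, the points of $\cS^\theta$ with rational times are dense in $\cS^\theta$. So \ref{R1} shows that every point of $\cS^\theta$ is a limit of points of $\cS_n$.

Conversely, suppose that web vertices $w_n^*$ converge along a subsequence to $p=(x,s)$. Fix a rational $t>s$. By Lemmas \ref{lm:local}(b) and \ref{lm:trap}(a), row $\lfloor nt\rfloor$ has an unstable edge between $\gamma^-_{w_n+e_2}$ and $\gamma^+_{w_n+e_1}$. By Lemma \ref{lm:match}(b), these edges have a limit point $(y,t)$ with
\[
\Gamma_p^{L,\theta-}(t)\le y\le\Gamma_p^{R,\theta+}(t).
\]
By \ref{R2}, $(y,t)\in\cS^\theta$. As $t\downarrow s$ these points converge to $p$. Since $\cS^\theta$ is closed, $p\in\cS^\theta$.
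\end{proof}

\subsection{The paths}

\begin{lem}\label{lm:upper}
Every sequence $\pi_n\in\cN_n$ is precompact in $\Pi$, and each limit is in $\cN^\theta\cup\{\pm\infty\}$.
\end{lem}

\begin{proof}
We may assume that the $\pi_n$ are not the constant paths $\pm\infty$. Pass to a subsequence along which $\pi_n(-T)$ converges in $[-\infty,\infty]$ for each $T\in\N$.

Suppose the limit is $\infty$, and take a rational $\alpha<\theta$. By Lemma \ref{lm:trap}(b), for each $x\in\Z$ the path $\pi_n$ eventually lies to the right of $\gamma^\alpha_{[(x,-T)]}$. Lemma \ref{lm:confine}(a) and \eqref{far} then show that $\pi_n\to\infty$ locally uniformly on $[-T,\infty)$. The case $-\infty$ is symmetric. If the limit is finite, then Lemmas \ref{lm:trap}(b) and \ref{lm:confine}(b) show that $\pi_n$ is locally bounded on $[-T,\infty)$, uniformly in $n$. The same case must occur for every $T$. So it remains to treat a locally bounded sequence.

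Let $s_n\le t_n$ be times of rows, with $(\pi_n(s_n),s_n)\to p=(x,s)$ and $t_n\to t$. Let $u_n$ and $v_n$ be the left and right endpoints of the edge that $\pi_n$ crosses at time $s_n$. By Lemma \ref{lm:trap}(b), $\gamma_{u_n}^-(t_n)<\pi_n(t_n)<\gamma_{v_n}^+(t_n)$. By Lemma \ref{lm:match}(b), all limit points of $\pi_n(t_n)$ lie in
\[
\bigl[\Gamma_p^{L,\theta-}(t),\,\Gamma_p^{R,\theta+}(t)\bigr].
\]
When $t=s$ this interval is $\{x\}$, which gives equicontinuity on compact sets. When $t>s$ it gives \eqref{between} for every limit. The graph of a limit lies in $\cS^\theta$ by Proposition \ref{pr:set}.
\end{proof}

\begin{lem}\label{lm:lower}
Every $\pi\in\cN^\theta$ is the limit of paths $\pi_n\in\cN_n$.
\end{lem}

\begin{proof}
Fix rationals $t_0<\dots<t_m$ and $a_k<\pi(t_k)<b_k$. We show that for large $n$ some web path crosses row $\lfloor nt_k\rfloor$ between $[(a_k,t_k)]$ and $[(b_k,t_k)]$ for every $k$. This suffices. Indeed, a diagonal choice then gives paths $\pi_n$ with $\pi_n(\lfloor nt\rfloor/n)\to\pi(t)$ for all $t\in\Q$, and Lemma \ref{lm:upper} shows that $\pi_n\to\pi$.

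Let $l_0=a_0$ and $r_0=b_0$. For $k\ge1$ define
\[
g_k^-=\Gamma^{\theta-}_{(l_{k-1},t_{k-1})}(t_k),\quad g_k^+=\Gamma^{\theta+}_{(r_{k-1},t_{k-1})}(t_k),\qquad
l_k=\max(a_k,g_k^-),\quad r_k=\min(b_k,g_k^+).
\]
Each point $(l_k,t_k)$ is rational or lies on a $W^{\theta-}$-geodesic started earlier. By \ref{C3}, the $W^{\theta-}$-geodesic from it is unique. The same holds for $(r_k,t_k)$ with the sign $+$. We claim that
\begin{equation}\label{window}
l_k\le\pi(t_k)\le r_k\quad\text{and}\quad\bigl((l_k,r_k)\times\{t_k\}\bigr)\cap\cS^\theta\ne\varnothing\qquad(0\le k\le m).
\end{equation}
This is clear for $k=0$. Assume it for $k-1$. By \ref{C3} and \eqref{between}, $g_k^-\le\pi(t_k)\le g_k^+$. By \ref{C5} and \ref{C4}, $g_k^-<g_k^+$. Hence $l_k\le\pi(t_k)\le r_k$ and $l_k<r_k$. If $\pi(t_k)\in(l_k,r_k)$, we are done. If $\pi(t_k)=l_k$, then $(l_k,t_k)$ is a point of $\cS^\theta$ with a unique $W^{\theta-}$-geodesic. By \ref{C6}, it is approached from the right by points of $\cS^\theta$ with time $t_k$. The case $\pi(t_k)=r_k$ is symmetric. This proves \eqref{window}.

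Define vertices $l_k^n$ and $r_k^n$ on row $\lfloor nt_k\rfloor$ by the same recursion, using $[(a_k,t_k)]$, $[(b_k,t_k)]$, and the entry points of $\gamma^-$ and $\gamma^+$. By Lemma \ref{lm:match}(b), the uniqueness noted above, and induction, they converge to $(l_k,t_k)$ and $(r_k,t_k)$. By \eqref{window} and \ref{R1}, for large $n$ we have $\Delta(l_k^n)<\Delta(r_k^n)$ for every $k$.

Choose an unstable edge between $l_m^n$ and $r_m^n$. It lies between the entry points of the $-$ geodesic from $l_{m-1}^n$ and the $+$ geodesic from $r_{m-1}^n$. By Lemma \ref{lm:trap}(c), a web path joins it to an unstable edge between $l_{m-1}^n$ and $r_{m-1}^n$. Continue down to $k=0$, and extend the resulting path by Lemma \ref{lm:local}(c).
\end{proof}

\subsection{The islands}

\begin{lem}\label{lm:island}
Let $U$ be an island of $\cS^\theta$. There are lattice islands $U_n$ such that $U_n\to\overline U$ in Hausdorff distance and, for each compact $K\subset U$ and all large $n$, $U_n$ contains all lattice points of $K$.
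\end{lem}

\begin{proof}
Fix $q\in U\cap\Q^2$, and let $U_n$ be the island of $[q]$. The set $K\cup\{q\}$ lies in a connected open set whose closure is a compact subset of $U$. By Proposition \ref{pr:set}, $\cS_n$ misses this closure for large $n$. The mesh of the rescaled lattice tends to zero, so the lattice points of $K$ are joined to $[q]$ by stable edges. This proves the second claim, and it shows that every point of $\overline U$ is a limit of points of $U_n$.

By \ref{C8}, $\Gamma_q^{\theta-}$ and $\Gamma_q^{\theta+}$ agree until a point $w\in\cS^\theta$. By \ref{C5} they are disjoint afterward. By \eqref{common}, their common segment lies in $U$ except for $w$, so $w\in\overline U$. Lemma \ref{lm:match}(b) gives $\gamma_{[q]}^\sg\to\Gamma_q^{\theta\sg}$. Hence $[q]$ has a tip $w_n$ for large $n$, the sequence $w_n$ is bounded, and its limit points lie on the common segment. Each $w_n^*$ is on the web, so these limit points are in $\cS^\theta$ by Proposition \ref{pr:set}. Therefore $w_n\to w$. By Lemma \ref{lm:sametip}, $w_n$ is the tip of every vertex of $U_n$.

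Suppose that, for infinitely many $n$, $U_n$ has a vertex $u_n$ at distance at least $\e>0$ from $\overline U$. Move $u_n$ along its geodesic toward $w_n$ to the last vertex with this property. Since $U$ is bounded, along a subsequence $u_n\to p\notin\overline U$. The paths $\gamma_{u_n}^-$ and $\gamma_{u_n}^+$ agree until $w_n$. By Lemma \ref{lm:match}(b), a $W^{\theta-}$-geodesic and a $W^{\theta+}$-geodesic share a segment from $p$ to $w\ne p$. By \eqref{common}, the interior of this segment lies in one island $U'$, and $p,w\in\overline{U'}$. Distinct islands have disjoint closures, and $w\in\overline U$. Thus $U'=U$, which contradicts $p\notin\overline U$.
\end{proof}

\begin{prop}\label{pr:islands}
$\cI_n\to\cI^\theta$ in $\cK(\cK(\mathbb S))$.
\end{prop}

\begin{proof}
By Lemma \ref{lm:island}, every element of $\cI^\theta$ is a limit of lattice islands. Conversely, let lattice islands $V_n$ converge along a subsequence to $K\in\cK(\mathbb S)$. If $K$ meets an island $U$, then $V_n=U_n$ for large $n$, and $K=\overline U$.

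Otherwise $K\subset\cS^\theta\cup\{\infty\}$. Let $p$ be a finite point of $K$, and take $u_n\in V_n$ with $u_n\to p$. Suppose $\gamma_{u_n}^-$ and $\gamma_{u_n}^+$ agree for a time bounded away from zero along a further subsequence. Then $K$ contains a segment as in \eqref{common}, and hence a stable point, which is impossible. So $V_n$ has a tip for large $n$, and Lemma \ref{lm:match}(b) shows that this tip converges to $p$. By Lemma \ref{lm:sametip}, $K$ therefore has at most one finite point. It is connected, being a limit of lattice-connected sets of vanishing mesh. Thus $K$ is a single point of $\cS^\theta\cup\{\infty\}$. By \ref{C7}, every such singleton is a limit of islands, so $K\in\cI^\theta$.
\end{proof}

\section{The density of branch points}\label{sec:tips}

The web branches exactly at its tips. We show that, along a row, the number of tips is asymptotically proportional to the increase of the level. For $j\in\Z$, let $x_j=j/(\tau n^{2/3})$ and define $\vt_j$ by $\rho_n(\vt_j)=\rho_*((j,-1))$. Let
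\[
\Lambda_n=\frac{\chi}{\tau n^{1/3}}\sum_{j\in\Z}\delta_{(\vt_j,x_j)} .
\]

\begin{prop}\label{pr:tips}
For rationals $\alpha<\beta$ and $a<b$, $\Lambda_n((\alpha,\beta]\times(a,b])\to\frac12\Lambda((\alpha,\beta]\times(a,b])$ in probability.
\end{prop}

\begin{proof}
Let $\lambda=\rho_n(\alpha)$, $\mu=\rho_n(\beta)$, and $\delta=\mu-\lambda$. Let $I_j^r$ be the increments on row $0$, realized as in \eqref{queue}. Write $\omega_j=\omega_{(j,-1)}$; these weights are independent of the increments. Define
\[
T_j=\one\{\alpha<\vt_j\le\beta\},\qquad d_j=I_j^\lambda-I_j^\mu,\qquad R_j=\one\{d_j>0\}.
\]
Then $\E T_j=\delta$ and $\E R_j=\P(A_j>Q_{j+1})=\delta/\mu$. We show that, for $m=O(n^{2/3})$,
\begin{equation}\label{LLN}
n^{-1/3}\sum_{j=1}^m(T_j-\lambda\mu\,d_j)\longrightarrow0\quad\text{in probability.}
\end{equation}
This suffices. The sum of $d_j$ over $x_j\in(a,b]$ equals $\chi n^{1/3}\bigl(W_n^\beta(b,0;a,0)-W_n^\alpha(b,0;a,0)\bigr)$, up to boundary terms with mean $O(\delta)$. So the claim follows from \eqref{LLN}, Lemma \ref{lm:Wconv}, and $\lambda\mu\chi^2/\tau\to\frac12$.

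\smallskip
\textbf{Step 1 (truncation).} Let $Z^r_{j,k}=\sum_{i=j}^{j+k}(\omega_{i+1}-I_i^r)$. Iterating \eqref{HJ} along row $-1$ shows that the $r$ arrow at $(j,-1)$ is horizontal if and only if $Z_{j,k}^r>0$ for some $k\ge0$. Thus, almost surely,
\[
T_j=\one\{\exists k:Z^\mu_{j,k}>0\}-\one\{\exists k:Z^\lambda_{j,k}>0\}.
\]
For $K\in\N$, let $T_j^K$ be the same expression with $k$ restricted to $k<K$.

Suppose $T_j\ne T_j^K$. Since $Z^\lambda\le Z^\mu$, there is a $k\ge K$ with $Z^\mu_{j,k}>0$. Moreover, $R_i=1$ for some $i\in[j,j+k]$, because otherwise both $T_j$ and $T_j^K$ would vanish. By \eqref{reflect}, this forces $Q_{j+k+1}<A_j+\dots+A_{j+k}$. The variables $Q_{j+k+1}$, $A_j+\dots+A_{j+k}$, and $Z^\mu_{j,k}$ are independent. The summands of $Z^\mu_{j,k}$ have mean $1-1/\mu$, which is negative and bounded away from zero. A Chernoff bound gives
\begin{equation}\label{trunc}
\E|T_j-T_j^K|\le\sum_{k\ge K}\frac{\delta(k+1)}{\lambda}\,\P(Z^\mu_{j,k}>0)\le C\delta e^{-cK},
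\end{equation}
where $C,c>0$ do not depend on $K$ or on large $n$.

\smallskip
\textbf{Step 2 (renewal).} Let $\sigma_1>\sigma_2>\cdots$ be the sites $j\le m$ with $R_j=1$, and let $\nu$ of them lie in $[1,m]$. Then $\E\nu=m\delta/\mu=O(n^{1/3})$. Reveal the variables from right to left. The event $\{\sigma_i=j\}$ is decided by $(A_l,S_l)_{l>j}$ and by whether $A_j>Q_{j+1}$. On this event $Q_j=S_j$, and by the memoryless property $d_j$ is exponential with rate $\lambda$, independently of what has been revealed. Hence the blocks
\[
\mathsf C_i=\bigl(I_j^\lambda,I_j^\mu,\omega_{j+1}\bigr)_{\sigma_{i+1}<j\le\sigma_i},\qquad i\ge1,
\]
each indexed from its right end, are i.i.d.

Let $Y_i$ be the sum of $T_j^K$ over $\sigma_{i+1}<j\le\sigma_i$. The variable $T_j^K$ depends only on the triples at the sites of $[j,j+K)$, and it vanishes unless $R_l=1$ at one of these sites. Therefore $0\le Y_i\le K$ and
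\[
\Bigl|\sum_{j=1}^mT_j^K-\sum_{i=1}^\nu Y_i\Bigr|\le2K .
\]
For $i\ge K$, $Y_i$ is a fixed function of $\mathsf C_{i-K+1},\dots,\mathsf C_i$. So the $Y_i$ with $i\ge K$ have a common mean $\kappa$, and they are i.i.d.\ along each residue class modulo $K$. Letting $m\to\infty$ with $n$ fixed, the law of large numbers and the ergodic theorem identify $\kappa=\E T_0^K/\E R_0$. By \eqref{trunc}, $|\kappa-\mu|\le Ce^{-cK}$.

Now let $n\to\infty$ with $K$ fixed. The variables $n^{-1/3}\nu$ are tight. Kolmogorov's maximal inequality, applied to each residue class and to the variables $d_{\sigma_i}$, gives
\[
n^{-1/3}\Bigl(\sum_{j=1}^mT_j^K-\kappa\nu\Bigr)\to0\quad\text{and}\quad n^{-1/3}\Bigl(\sum_{j=1}^md_j-\frac\nu\lambda\Bigr)\to0\quad\text{in probability.}
\]
The remaining error in \eqref{LLN} is at most $n^{-1/3}\bigl(\sum_{j=1}^m|T_j-T_j^K|+|\kappa-\mu|\nu\bigr)$, whose mean is $O(e^{-cK})$ uniformly in large $n$. Letting $K\to\infty$ proves \eqref{LLN}.
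\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{main:web}]
It is enough to prove almost sure convergence along each subsequence given by Proposition \ref{pr:good}. Along such a subsequence, \ref{H2} shows that $\theta_n^k$ exists for large $n$ and converges to $\theta^k$. By Lemma \ref{lm:match}(a), it eventually equals the direction $\theta_n$ attached to $\theta=\theta^k$. The three coordinates of $\cX_n^{\theta_n}$ converge by Proposition \ref{pr:set}, Lemmas \ref{lm:upper} and \ref{lm:lower}, and Proposition \ref{pr:islands}. The two lemmas also show that $\cN^\theta\cup\{\pm\infty\}$ is compact, so that $\cX^\theta\in\mathbb X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:cif}]
Let $F:\mathbb X\to\R$ be bounded and continuous, and let $\overline F$ denote the right side of \eqref{palm}. Put $h_n(\rho)=\chi(\rho)^{-1}n^{-1/3}$. We first show that for each fixed $\rho$,
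\begin{equation}\label{localpalm}
h_n(\rho)^{-1}\,\E\bigl[F(\cX_n^*)\,\one\{\rho<\rho_*\le\rho+h_n(\rho)\}\bigr]\longrightarrow\overline F .
\end{equation}

Define the affine maps
\[
\mathsf A^n_{\vt,x}(p)=\phi_{n,\rho_n(\vt)}^{-1}\bigl(\phi_{n,\rho}(p)-(\tau xn^{2/3},-1)\bigr).
\]
Since $a'(\rho)=\chi\tau$, their coefficients converge to those of $\mathsf A_{\vt,x}$, uniformly for $(\vt,x)\in[0,1]^2$. The triple $\mathsf A^n_{\vt_j,x_j}\cX_n^{\vt_j}$ is what $\cX_n^*$ becomes when the origin is moved to $(j,-1)$. Sum over $1\le j\le\tau n^{2/3}$ and use translation invariance. The left side of \eqref{localpalm} is then $(1+o(1))\,\E H_n$, where
\[
H_n=\int_{(0,1]^2}F\bigl(\mathsf A^n_{\vt,x}\cX_n^\vt\bigr)\,\Lambda_n(d\vt,dx).
\]

Take a subsequence from Proposition \ref{pr:good} along which Proposition \ref{pr:tips} also holds almost surely for all rational rectangles. Then $\Lambda_n\to\frac12\Lambda$ weakly on $[0,1]^2$, and $\Lambda$ does not charge the boundary of this square. Each tip $(j,-1)$ is adjacent to the web of $\vt_j$. So Lemma \ref{lm:confine}(b), with $R=3$, shows that for large $n$ every direction charged by $\Lambda_n$ in the square belongs to $\Theta_n(J_3)\cap[0,1]$. By \ref{H2} and Lemma \ref{lm:match}(a), this set eventually consists of the directions $\theta_n$ attached to the finitely many $\theta\in\Theta(J_3)\cap[0,1]$. For each of them $\cX_n^{\theta_n}\to\cX^\theta$, by Section \ref{sec:conv}. Hence $F(\mathsf A^n_{\theta_n,x}\cX_n^{\theta_n})\to F(\mathsf A_{\theta,x}\cX^\theta)$ uniformly in $x\in[0,1]$, and the limit is continuous in $x$. It follows that
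\[
H_n\longrightarrow\frac12\int_{(0,1]^2}F(\mathsf A_{\theta,x}\cX^\theta)\,\Lambda(d\theta,dx)
\]
almost surely along the subsequence, and therefore in probability along the full sequence.

The nonnegative variables $\Lambda_n((0,1]^2)$ converge in probability to $\frac12\Lambda((0,1]^2)$. Their means converge to $1$, which is the mean of the limit. So they are uniformly integrable, and so are the $H_n$. This proves \eqref{localpalm}.

Let $f$ be continuous with compact support in $(0,1)$. The left side of \eqref{localpalm} is bounded by $\sup|F|$, since $\rho_*$ is uniform. Integrating against $f(\rho)\,d\rho$ gives
\[
\E[f_n(\rho_*)F(\cX_n^*)]\to\overline F\int_0^1f(\rho)\,d\rho,\qquad
f_n(r)=\int_0^1\frac{f(\rho)}{h_n(\rho)}\,\one\{\rho<r\le\rho+h_n(\rho)\}\,d\rho .
\]
The function $\chi$ is smooth and positive on $(0,1)$, so $f_n\to f$ uniformly. This proves the convergence and the independence.

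For $c\in\N$, the map $(x,t)\mapsto(c^{2/3}x,ct)$ takes $\cX^*_{cn}$ to $\cX_n^*$. Hence it preserves the law of $\cX^*$. Invariance follows for rational $c$, and then for all $c>0$ by continuity. Finally, by \ref{C1} and \ref{C5}, the measure $\Lambda(\{\theta\}\times\cdot\,)$ has no atoms and is carried by $\{x:(x,0)\in\cS^\theta\}$. By \ref{C7}, only countably many of these points lie on the boundaries of islands. The last claim now follows from \eqref{palm}.
\end{proof}

\appendix
\section{Proofs of the comparison lemmas}\label{app}

The first lemma is the usual path-crossing comparison; see \cite{CP,Bus} for similar uses.

\begin{lem}\label{lm:cross}
Let $u$ be to the left of $v$ on one row, and let $z\ge v$ coordinatewise lie on a higher row. Fix $r\sg$ and omit it from the notation.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $\gamma_u$ enters the row of $z$ weakly to the right of $z$, then $B(v,u)\ge G(v,z)-G(u,z)$.
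\item If $\gamma_v$ enters the row of $z$ weakly to the left of $z$, then $B(v,u)\le G(v,z)-G(u,z)$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (a), the geodesic from $v$ to $z$ meets $\gamma_u$ at a vertex $w$. Then
\[
G(v,z)-G(u,z)\le G(v,w)-G(u,w)\le B(v,w)-B(u,w)=B(v,u),
\]
because $G\le B$ with equality along $\gamma_u$. In case (b), take $w$ on both $\gamma_v$ and the geodesic from $u$ to $z$. The two inequalities are then reversed.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:Wconv}]
We take $s=0$; the argument is the same for other times. Fix $L\in\N$. For a large integer $T$, let $h=\frac12T^{3/4}$ and $z^\pm=(\alpha T\pm2h,T)$. Let $E_{n,T}$ be the event that all geodesics $\gamma^\alpha_{[(x,0)]}$, $|x|\le L$, enter the row of time $T$ between $[z^-]$ and $[z^+]$. We claim that
\begin{equation}\label{exit}
\lim_{T\to\infty}\limsup_{n\to\infty}\P(E_{n,T}^c)=0 .
\end{equation}

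By the ordering of geodesics and Lemma \ref{lm:cross}(a), failure on the right implies
\[
W_n^\alpha(L+h,0;L,0)\ge\cL_n(L+h,0;z^+)-\cL_n(L,0;z^+).
\]
By \ref{L5} and the central limit theorem, the left side converges in law to a Gaussian with mean $2\alpha h$ and variance $2h=T^{3/4}$. The right side converges to
\[
\cL(L+h,0;z^+)-\cL(L,0;z^+)=2\alpha h+\frac{h(3h-2L)}{T}+T^{1/3}(\zeta_1-\zeta_2),
\]
where $\zeta_1$ and $\zeta_2$ each have the law of $\cL(0,0;0,1)$. The middle term is asymptotic to $\frac34T^{1/2}$, which dominates both $T^{3/8}$ and $T^{1/3}$. So the probability of failure on the right vanishes in the double limit. Failure on the left is treated in the same way, using Lemma \ref{lm:cross}(b) and the points $(-L-h,0)$ and $(-L,0)$. This proves \eqref{exit}.

On $E_{n,T}$, for large $n$, Lemma \ref{lm:cross} gives
\[
\cL_n(y,0;z^-)-\cL_n(x,0;z^-)\le W_n^\alpha(y,0;x,0)\le\cL_n(y,0;z^+)-\cL_n(x,0;z^+)
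\]
for all $-L\le x<y\le L$. As $n\to\infty$, the two bounds converge uniformly to the same expressions with $\cL$ in place of $\cL_n$. By \ref{C2}, with probability tending to one as $T\to\infty$, both of these equal $W^\alpha(y,0;x,0)$ for all such $x$ and $y$. Together with \eqref{exit}, this proves the lemma.
\end{proof}

\end{document}
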